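# A short proof of the characterization of parameters with the mixed bias property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotnitzky, Smucler and Robins proved that a parameter with the mixed bias property has an influence function of the form $Sab+m_1(a)+m_2(b)+S_0-\chi$, where $m_1$ and $m_2$ are linear and satisfy two moment equations. We give a half-page proof by linear algebra. The bias identity shows that three explicit functionals have unbiased estimators. These estimators are $m_1$, $m_2$ and $S_0$, and the rest follows from the uniqueness of unbiased estimators. Neither the parameter nor the nuisance functions are differentiated. Two examples show that the tacit conventions of the original proof, which we make explicit, cannot be dropped.

## 1. Previous results and what is new

Robins et al. [7] and Chernozhukov, Newey and Singh [2] studied two classes of parameters whose one-step estimators have a bias equal to the mean of a product of two nuisance errors. Rotnitzky, Smucler and Robins [8] called this the *mixed bias property*. Their main theorem, Theorem 1 of [8], derives the form of the parameter and of its influence function from this property. Later accounts such as [9] quote the theorem, and the proof in [8] is the only one I know. References to [8] follow its arXiv version.

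That proof has five stages.

1. It shows that the uncentred influence function depends only on the two nuisance functions, by splitting a pathwise derivative into three partial derivatives (Proposition 1 of [8]).
2. It builds a provisional decomposition at a base point and computes the means of its terms.
3. It verifies that this decomposition is an influence function, by a further mean computation and a derivative along nuisance paths.
4. It repeats the construction at two more base points and compares the results, to find corrections that turn affine maps into linear ones.
5. It obtains almost sure linearity from a lemma on statistics with mean zero, proved by truncation (Lemma 1 of [8]).

The new proof splits the *expectations* into their components first, and passes to statistics only at the end. Stages 1–3 disappear, stage 4 becomes one line, and one short argument gives both the influence function formula and linearity. No result of [8] is used.

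Estimable functions and the uniqueness of unbiased estimators are classical ideas, due to Halmos [3] and Lehmann and Scheffé [4]. From [8] I keep the subtraction of the product term, the perturbation of one nuisance function in the direction of another, and the use of tilted laws.

## 2. Statement

An observation $O$, which includes a covariate $Z$, has its law in a model $\mathcal M=\{P_\eta\}$. The real parameter $\chi(\eta)$ has influence function $\chi^1_\eta$. A *statistic* is a measurable function of $O$ that does not depend on the true $\eta$.

Each $\eta$ determines functions $a_\eta(Z)$ and $b_\eta(Z)$. Put $\mathcal A=\{a_\eta\}$ and $\mathcal B=\{b_\eta\}$. We write $a,b$ for $a_\eta,b_\eta$ and $a',b'$ for $a_{\eta'},b_{\eta'}$. The **mixed bias property** says that for some statistic $S$ (called $S_{ab}$ in [8]) and all $\eta,\eta'$,

$$
\chi(\eta')-\chi(\eta)+E_\eta\chi^1_{\eta'}=E_\eta\{S(a'-a)(b'-b)\}. \tag{MB}
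$$

For each fixed $\eta'$ define the statistic

$$
G_{\eta'}=\chi(\eta')+\chi^1_{\eta'}-Sa'b',
$$

and let $\mathcal L$ be the space of finite linear combinations of the $G_{\eta'}$.

### The regularity condition

We use only two consequences of Condition 1 of [8].

- **(C1)** $E_\eta|Shk|<\infty$ for all $\eta$, all $h\in\mathcal A$ and all $k\in\mathcal B$.
- **(C2)** There are $h_0,h_1\in\mathcal A$ and $t\ne0$ with $h_1+th_0\in\mathcal A$. The same holds for $\mathcal B$.

Property (C1) is the last clause of Condition 1. That condition also provides a dense set $H_a\subset L_2(P_{\eta,Z})$ that meets $\mathcal A$, such that $a+th\in\mathcal A$ for $h\in H_a$ and small $t$, and likewise for $\mathcal B$. Taking $h_0\in H_a\cap\mathcal A$ and $h_1=a$ gives (C2). Density is not needed.

### Two conventions of the original proof

The first convention is variation independence.

- **(V)** Every pair in $\mathcal A\times\mathcal B$ equals $(a_\eta,b_\eta)$ for some $\eta$.

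The proof in [8] writes $\eta=(a,b,\tau)$ and evaluates $\chi+\chi^1$ at arbitrary pairs in $\mathcal A\times\mathcal B$, so it uses (V). Liu, Mukherjee and Robins [5, Definition 3.1] include this product structure explicitly when they restate the definition from [8].

The second convention concerns the word "non-parametric". In [8] it is defined by density of the scores, and the proof uses it in both of the following forms: the first in stage 5, the second in stages 1 and 3. We treat each form separately.

- **(N1) Tilts.** For each $\eta$ and each bounded $g$ with $E_\eta g=0$, the law $(1+tg)P_\eta$ is in $\mathcal M$ for some $t\neq0$.
- **(N2) Scores.** At each $\eta$ there are submodels $t\mapsto P_t$ whose scores $g$ span a dense subspace of the mean-zero functions in $L_2(P_\eta)$. Along them one may differentiate under the integral sign: $\frac{d}{dt}E_t r\big|_{t=0}=E_\eta(rg)$ for $r\in\mathcal L\cap L_2(P_\eta)$.

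Section 5 shows that the statement in [8] is false if read without these conventions.

**Theorem.** *Assume* (MB), (C1), (C2) *and* (V). *There are statistics $S_0$, $m_1(h)$ for $h\in\mathcal A$, and $m_2(k)$ for $k\in\mathcal B$, all in $\mathcal L$, such that the following hold for every $\eta$.*

**(a)** *For all $h\in\mathcal A$ and $k\in\mathcal B$,*
$$E_\eta\{Shb+m_1(h)\}=0,\qquad E_\eta\{Sak+m_2(k)\}=0.$$
*In particular, $h\mapsto E_\eta m_1(h)$ and $k\mapsto E_\eta m_2(k)$ are linear.*

**(b)** $\chi(\eta)=E_\eta m_1(a)+E_\eta S_0=E_\eta m_2(b)+E_\eta S_0$.

*Under* (N1), *the following also hold $P_\eta$-almost surely.*

**(c)** *For every $\eta'$, and in particular for $\eta'=\eta$,*
$$\chi^1_{\eta'}=Sa'b'+m_1(a')+m_2(b')+S_0-\chi(\eta').$$

**(d)** *If $u$, $v$ and $\lambda u+\mu v$ lie in $\mathcal A$, where $\lambda,\mu\in\mathbb R$, then*
$$m_1(\lambda u+\mu v)=\lambda m_1(u)+\mu m_1(v).$$
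*The same holds for $m_2$ on $\mathcal B$.*

*Under* (N2) *in place of* (N1), *each identity in* (c) *and* (d) *holds $P_\eta$-almost surely whenever the difference of its two sides is in $L_2(P_\eta)$.*

This contains every conclusion of Theorem 1 of [8]. Those conclusions are (a), (b), (c) for $\eta'=\eta$, and (d) when its three terms are square-integrable. Under (N1) we need no square-integrability at all. Under (N2) alone, our proviso for (d) follows from theirs. Our proviso for (c) at $\eta'=\eta$ says only that the proposed influence function is square-integrable. This is necessary for (c), and stage 3 of their proof presupposes it.

## 3. Proof

**Step 1: expand the bias.** Define the following functions of $\eta$:

$$
\alpha_h(\eta)=-E_\eta(Shb),\qquad \beta_k(\eta)=-E_\eta(Sak),\qquad \gamma(\eta)=\chi(\eta)+E_\eta(Sab).
$$

They are finite by (C1), and $\alpha_h$ and $\beta_k$ are linear in $h$ and $k$. Multiplying out (MB) gives

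$$
E_\eta G_{\eta'}=\alpha_{a'}(\eta)+\beta_{b'}(\eta)+\gamma(\eta). \tag{1}
$$

**Step 2: each term has an unbiased estimator.** The functions $\eta\mapsto E_\eta T$ with $T\in\mathcal L$ form a vector space. Write $\equiv$ for equality modulo this space. By (1) and (V),

$$
\alpha_h+\beta_k+\gamma\equiv0\qquad\text{for all }h\in\mathcal A,\ k\in\mathcal B.
$$

Fixing $k$ shows that all the $\alpha_h$ with $h\in\mathcal A$ are congruent to one another. Hence, by (C2),

$$
t\,\alpha_{h_0}=\alpha_{h_1+th_0}-\alpha_{h_1}\equiv0 .
$$

So $\alpha_h\equiv\alpha_{h_0}\equiv0$ for all $h\in\mathcal A$. By symmetry $\beta_k\equiv0$ for all $k\in\mathcal B$, and then $\gamma\equiv0$. In other words, there are $m_1(h),m_2(k),S_0\in\mathcal L$ such that, for all $\eta$,

$$
E_\eta m_1(h)=\alpha_h(\eta),\qquad E_\eta m_2(k)=\beta_k(\eta),\qquad E_\eta S_0=\gamma(\eta). \tag{2}
$$

The first two equations are (a). Adding the third to either of them, at $h=a$ or $k=b$, gives (b).

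**Step 3: unbiased estimators are unique.** The difference $r$ of the two sides of (c) or (d) is

$$
G_{\eta'}-m_1(a')-m_2(b')-S_0\qquad\text{or}\qquad m_1(\lambda u+\mu v)-\lambda m_1(u)-\mu m_1(v),
$$

or the analogue for $m_2$. It lies in $\mathcal L$. By (1) and (2), it has mean zero under every law in $\mathcal M$.

Under (N1), take $g=\operatorname{sign}r-E_\eta\operatorname{sign}r$. Then $0=E_\eta\{r(1+tg)\}=t\,E_\eta|r|$, so $r=0$ almost surely.

Under (N2), with $r\in L_2(P_\eta)$, differentiating $E_t r=0$ shows that $r$ is orthogonal to the scores. Their span is dense and $E_\eta r=0$, so again $r=0$ almost surely. ∎

## 4. Remarks

Nothing below is needed for the proof.

**By-products.** Under (N1), part (c) shows that $\chi+\chi^1$ depends on $\eta$ only through $(a,b)$. Thus Proposition 1 of [8], the starting point there, is a corollary here. Step 3 also shows that (a) and (b) determine $S_0$, $m_1(h)$ and $m_2(k)$ up to null sets.

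**Converse.** Parts (a) and (b) give (2). Taking expectations in (c) then gives (1), which is (MB). So under (C1), (C2), (V) and (N1), the mixed bias property is equivalent to the existence of statistics satisfying (a)–(c).

**Local variation independence suffices.** We used (V) only to show that the congruence class of $\alpha_{a_\eta}$ does not depend on $\eta$, and likewise for $\beta_{b_\eta}$. By (1),

$$\alpha_{a_\eta}\equiv-\gamma-\beta_{b_\eta}.$$

So both classes agree at any two parameter values that share $a$ or share $b$. It is therefore enough that any two parameter values be joined by a finite chain of such steps.

For example, suppose the parameter space is connected, and each $\eta$ has a neighbourhood in which every $\eta'$ gives an attainable pair $(a,b')$. Then the chain classes are open, so there is only one.

**Equal nuisance functions.** Suppose $a_\eta=b_\eta$ for all $\eta$, as for the expected conditional variance. Then (V) fails. However, $\alpha_h=\beta_h$, so (1) gives $2\alpha_h+\gamma\equiv0$ for all $h\in\mathcal A$. The $\alpha_h$ are again all congruent, and the rest of the proof is unchanged.

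## 5. The conventions cannot be dropped

The two examples below satisfy (MB), all of Condition 1 of [8], and the definition of a non-parametric model by density of the scores. In each, a conclusion of the theorem fails. So any proof needs conventions of the kind stated in Section 2. Tacit product-structure assumptions in related results are discussed in [1] and [10].

Both examples use $\chi=\operatorname{Cov}(Y_0,Y_1)$ with $Y_0,Y_1\in(0,1)$. Write $\mu_j=E_\eta Y_j$ and $\mu_j'=E_{\eta'}Y_j$. Then $\chi+\chi^1=(Y_0-\mu_0)(Y_1-\mu_1)$, and the left side of (MB) equals

$$
(\mu_0'-\mu_0)(\mu_1'-\mu_1). \tag{3}
$$

**Example 1: without (V), the moment equations can fail.** Let $\mathcal M$ consist of all laws of $(Z,Y_0,Y_1)$ on $\{0,1\}\times(0,1)^2$. Both (N1) and (N2) hold. Put

$$S=1,\qquad a(z)=\mu_z,\qquad b(z)=\mu_{1-z}.$$

For either value of $z$, the product $(a'-a)(b'-b)$ equals (3), so (MB) holds. Both $\mathcal A$ and $\mathcal B$ consist of all functions from $\{0,1\}$ to $(0,1)$. Hence Condition 1 holds, with $H_a$ and $H_b$ the set of all real functions on $\{0,1\}$.

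Suppose some statistic $m_1(h)$ satisfied (a) for the constant function $h=1/2$. With $\pi=P(Z=1)$, the quantity

$$
E\,b(Z)=(1-\pi)\mu_1+\pi\mu_0
$$

would then be the mean of a statistic, and hence affine in $P$. Now mix two laws with the same $\mu_1$ but with different $\pi$ and different $\mu_0$. The displayed quantity is quadratic in the mixing weight, with nonzero leading coefficient. This is a contradiction.

**Example 2: dense scores alone do not give (c).** This example uses the folklore fact that a moment restriction with infinite variance does not shrink the tangent space. Let $Z$ be constant. Let $\mathcal M$ consist of all laws of $(Y_0,Y_1,U)$ on $(0,1)^2\times\mathbb R$ with $E|U|<\infty$, $EU=0$ and $EU^2=\infty$. Put

$$S=1+U,\qquad a=\mu_0,\qquad b=\mu_1.$$

Since $ES=1$, (MB) follows from (3). Condition 1 holds with $H_a=H_b=\mathbb R$, and (V) holds.

The model also satisfies (N2). Every bounded $g$ with $Eg=E(Ug)=0$ is the score of the submodel $(1+tg)P$, along which means are affine in $t$. On bounded mean-zero functions, the functional $g\mapsto E(Ug)$ is not $L_2$-continuous, because $U\notin L_2$. The kernel of a discontinuous linear functional is dense [6, Theorem 1.18], so these scores are dense.

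In this model

$$
G_\eta=Y_0Y_1-aY_1-bY_0-Uab.
$$

Choose $a\ne a'$ and $b\neq b'$, and four mutually absolutely continuous laws with nuisance pairs $(a,b)$, $(a',b)$, $(a,b')$ and $(a',b')$. Independent beta variables $Y_0,Y_1$, with an independent $U$ of fixed law, will do.

Suppose the influence function formula held at each of these laws. Add the four formulas with signs $+,-,-,+$. The terms $m_1$, $m_2$ and $S_0$ cancel, leaving $U(a-a')(b-b')=0$ almost surely. This contradicts $EU^2=\infty$. So without (N1), the square-integrability proviso for (c) cannot be removed.
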